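\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\def\e{\varepsilon}
\def\f{\varphi}
\def\dc{dd^c}
\def\En{\mathbf{E}}
\def\Sub{\mathcal{S}}
\def\one{\mathbf{1}}

\begin{document}

\title[Well-posedness of Monge-Amp\`ere flows]{Well-posedness of Pluripotential Monge-Amp\`ere Flows in Big Cohomology Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

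\begin{abstract}
We solve the Cauchy problem for complex Monge-Amp\`ere flows along any Lipschitz path of big classes, for any non-pluripolar measure and any initial potential of positive volume. The envelope of subsolutions solves the equation until its volume vanishes, and no other solution has the same volume. The underlying comparison principle requires neither continuity in space nor semi-concavity in time. For the twisted K\"ahler-Ricci flow we obtain a formula for the lifetime, the volume and the Lelong numbers of the flow issued from an arbitrary positive closed current.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$. In order to continue the K\"ahler-Ricci flow after its cohomology class has left the K\"ahler cone \cite{ST,BT,To}, one has to solve equations of the form
\begin{equation}\label{cmaf}\tag{CMAF}
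(\omega_t+\dc\f_t)^n=e^{\dot\f_t+F(t,\cdot,\f_t)}\mu ,
\end{equation}
where the classes $\{\omega_t\}$ are merely big. The stationary equation can be solved, uniquely among potentials of full mass, for every measure which does not charge pluripolar sets \cite{GZ07,BEGZ}. The purpose of this paper is to establish the parabolic counterpart of this fact.

Parabolic pluripotential theory was founded by Guedj, Lu and Zeriahi \cite{GLZ21,GLZ20}, and was extended to big classes by Dang \cite{Da}. In \cite{Da} the measure has an almost everywhere positive $L^p$ density with $p>1$, the datum $\f_0$ has minimal singularities, $F$ is convex and increasing, and $\omega_t\geq g(t)\theta$ with $\theta$ big and $g$ positive and increasing. Uniqueness is proved there when $\dot\omega_t\leq A\omega_t$, among solutions which are semi-concave in time, continuous on the ample locus, and have minimal singularities. More recently Kang \cite{Ka25,Ka26} has treated certain singular measures, dominated by Monge-Amp\`ere measures of bounded potentials. His results on compact manifolds concern semipositive forms and bounded solutions, and his comparison principle again assumes semi-concavity. Arbitrary initial data have been studied for K\"ahler classes and smooth volume forms \cite{GZ17,DNL,DGL}.

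\subsection*{Assumptions and notations}
We write $\dc=\frac{i}{2\pi}\partial\bar\partial$ and fix $T<+\infty$. Our only standing assumptions are the following:
\begin{itemize}
\item $(\omega_t)_{t\in[0,T]}$ is a family of smooth closed real $(1,1)$-forms with big classes, which is Lipschitz in $t$ for the uniform norm;
\item $\mu\neq0$ is a finite positive measure which does not charge pluripolar sets;
\item $F$ is Borel, $|F(t,x,r)-F(t',x,r')|\leq\kappa(|t-t'|+|r-r'|)$, and $-|F(t,x,0)|$ is bounded from below by a quasi-psh function of $x$.
\end{itemize}
The last condition allows densities with poles of any order along a divisor, such as those of log canonical pairs.

All products of currents are non-pluripolar. For $u\in\PSH(X,\omega_t)$ we set $\MA_t(u)=(\omega_t+\dc u)^n$, and we call its total mass $\vol(u)$ the \emph{volume} of $u$. We say that $u$ has \emph{full mass} if $\vol(u)$ equals the volume $\Vol(\omega_t)$ of the class. A family $(u_t)$ is \emph{non-collapsed} if $\vol(u_t)$ is locally bounded from below by positive constants. Subsolutions, supersolutions and solutions are defined in Section~\ref{sec:sub}.

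\begin{bigthm}\label{A}
Let $\f_0\in\PSH(X,\omega_0)$ have positive volume. There is $T_*\in(0,T]$ such that the upper envelope $U$ of all subsolutions with initial datum $\f_0$ is a non-collapsed solution to \eqref{cmaf} on $(0,T_*)$, and:
\begin{enumerate}
\item $U_t\to\f_0$ in $\mu$-measure as $t\to0$;
\item on each compact subinterval of $(0,T_*)$ one has $|U_t-U_s|\leq|t-s|\,|\psi|$ for some quasi-psh function $\psi$;
\item either $T_*=T$, or $\vol(U_t)\to0$ as $t\to T_*$.
\end{enumerate}
If $F$ is convex in $(t,r)$ and $\omega_t$ is $\mathcal C^2$ in $t$, then $U$ is also semi-concave in $t$: locally in time, $\partial_t^2U\leq|\psi|$ for some quasi-psh function $\psi$.
\end{bigthm}

Under the hypotheses of \cite{Da} one has $T_*=T$ (Proposition~\ref{prop:full}), and the convergence in (1) holds in $L^1(X)$. Our second result gives a necessary and sufficient condition for comparison.

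\begin{bigthm}\label{B}
Let $u$ be a subsolution and $v$ a non-collapsed supersolution on $[a,b]$. Then $u\leq v$ if and only if $u_a\leq v_a$ and
\[
\vol(\max(u_t,v_t))=\vol(v_t)\quad\text{for a dense set of times }t.
\]
In particular, if $v_t$ has full mass for all $t$, then $u_a\leq v_a$ implies $u\leq v$.
\end{bigthm}

Theorem~\ref{thm:cauchy} is a version for the Cauchy problem. It contains \cite[Theorem B]{Da} and \cite[Theorem 1.2]{Ka26}. For solutions we obtain the following.

\begin{bigthm}\label{C}
In the setting of Theorem~\ref{A}, let $v$ be a solution on $(0,S)$, $S\leq T_*$, such that $v_t\to\f_0$ in $\mu$-measure. Then $v=U$ if and only if $\vol(v_t)=\vol(U_t)$ for a dense set of times. In particular the Cauchy problem has at most one solution of full mass.
\end{bigthm}

Suppose that $\dot\omega_t\leq A\omega_t$, that $F$ is non-decreasing in $r$ with $F(\cdot,\cdot,0)$ bounded from above, and that $\f_0$ has full mass. Then for every $\mu$ there is exactly one solution of full mass on $(0,T)$ (Proposition~\ref{prop:full}). Without the condition on $\dot\omega_t$ there may be none, even under the standing assumptions of \cite{Da} (Example~\ref{ex:loss}). This is why Theorem~\ref{C} is stated in terms of $\vol(U_t)$.

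The twisted K\"ahler-Ricci flow corresponds to $F=0$ and $\omega_t$ affine in $t$. In this case we can compute $\vol(U_t)$, and $\f_0$ may have zero volume.

\begin{bigthm}\label{D}
Assume that $F=0$ and that $\omega_t$ is affine in $t$. Let $\f_0\in\PSH(X,\omega_0)$ be arbitrary and set
\[
\mathcal H_t=\Big\{w\in\PSH(X,\omega_t):\ \int_Xe^{(w-\f_0)/t}d\mu<+\infty\Big\}.
\]
Let $T_*$ be the supremum of those $t\in(0,T]$ for which $\mathcal H_t$ contains a function of positive volume. If such a $t$ exists, then the conclusions of Theorems~\ref{A} and~\ref{C} hold with this value of $T_*$. Moreover, for $t<T_*$ and $x\in X$,
\[
\vol(U_t)=\max_{w\in\mathcal H_t}\vol(w),\qquad \nu(U_t,x)=\min_{w\in\mathcal H_t}\nu(w,x),
\]
where $\nu$ is the Lelong number. The second formula also holds for Arnold multiplicities, the inverses of the local integrability exponents.
\end{bigthm}

For a fixed K\"ahler class and a smooth volume form, Di Nezza, Guedj and Lu \cite{DGL} conjectured that each local Arnold multiplicity decreases at unit speed. This was disproved by Qin \cite{Qin}. Theorem~\ref{D} gives the exact law, which is of a global nature.

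We keep from \cite{GLZ21,Da} the Perron method, the rescaling of time, and the correction of errors by a K\"ahler current. Two arguments are different.
\begin{itemize}
\item We replace balayage, which needs a local existence theorem, by a global argument. If the envelope were not a solution, a stationary equation with prescribed singularities \cite{DDL21a} would produce a larger subsolution.
\item We prove comparison by following the Monge-Amp\`ere energy of the envelope of $v_t-u_t$ in a small K\"ahler class. This is a complex analogue of the Krylov-Tso proof of the parabolic Alexandrov estimate \cite{Tso}.
\end{itemize}
We do not study regularity in space. Outside the setting of Theorem~\ref{D}, we do not prove uniqueness for initial data of zero volume.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} collects the elliptic tools and three ways of building subsolutions. The envelope is studied in Section~\ref{sec:env}, and Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Section~\ref{sec:exist}. Section~\ref{sec:app} contains the proof of Theorem~\ref{D} and examples showing that the hypotheses are needed.

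\section{Preliminaries}\label{sec:prel}

\subsection{Monge-Amp\`ere operators in big cohomology classes}
Let $\theta$ be a smooth closed form with big class, $\theta_u=\theta+\dc u$, and let $V_\theta$ be the largest non-positive $\theta$-psh function. We use freely the basic facts in \cite{GZbook}. In particular, an inequality between quasi-psh functions holds everywhere once it holds Lebesgue almost everywhere. We also need the following results, where $u,v\in\PSH(X,\theta)$.

\begin{itemize}
\item[(P1)] \cite[\S1, Proposition 1.11]{BEGZ} Positive closed $(1,1)$-currents satisfy $(R+R')^n\geq R^n+R'^n$. If $R^n\geq e^g\mu$ and $R'^n\geq e^{g'}\mu$, then $((1-\e)R+\e R')^n\geq e^{(1-\e)g+\e g'}\mu$ for $0\leq\e\leq1$.
\item[(P2)] \cite[Lemma 4.5]{DDL21b} One has $\theta^n_{\max(u,v)}\geq\one_{\{u\geq v\}}\theta_u^n+\one_{\{u<v\}}\theta_v^n$. Thus $u\leq v$ implies $\one_{\{u=v\}}\theta_u^n\leq\one_{\{u=v\}}\theta_v^n$.
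\item[(P3)] \cite{WN}, \cite[Theorem 2.3, Remark 2.5]{DDL18} If $u\leq v+C$ then $\vol(u)\leq\vol(v)$. If $u_j$ increases to $u$ almost everywhere, then $\theta_{u_j}^n\to\theta_u^n$ weakly.
\item[(P4)] \cite[Theorem 4.7]{DDL21a} If $m$ is a positive measure not charging pluripolar sets and $m(X)=\vol(v)>0$, there is $w\in\PSH(X,\theta)$ with $\theta_w^n=m$ and $\vol(\max(w,v))=\vol(v)$.
\item[(P5)] \cite[Lemma 4.3]{DDL21b} If $u\leq v$, $q>1$ and $(1-q^{-n})\vol(v)<\vol(u)$, there is $w\in\PSH(X,\theta)$ with $w+(q-1)v\leq qu$.
\item[(P6)] \cite{GLZ19}, \cite[\S2]{DDL23} Let $\theta$ be K\"ahler, and let $f$ be a difference of quasi-psh functions which is bounded from below. There is a largest $\theta$-psh function $P(f)$ lying below $f$ off a pluripolar set. It is bounded, and $\theta^n_{P(f)}$ is concentrated on $\{P(f)=f\}$.
\item[(P7)] \cite[Chapter 10]{GZbook} Let $\theta$ be K\"ahler and $\En(p)=\frac1{n+1}\sum_{j=0}^n\int_Xp\,\theta_p^j\wedge\theta^{n-j}$. For bounded $\theta$-psh functions $p,p'$ one has $\En(p)-\En(p')\geq\int_X(p-p')\theta_p^n$. If $p\leq0$, then $(n+1)\En(p)$ is at most $\int_Xp\,\theta_p^n$ and at most $\int_Xp\,\theta^n$.
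\end{itemize}

We fix a K\"ahler form $\Theta$ so large that $\pm\omega_t\leq\Theta$ and $\pm(\omega_t-\omega_s)\leq|t-s|\Theta$. Enlarging $\Theta$ and using (P4), we also fix $\rho\in\PSH(X,\Theta)$ with
\[
\rho\leq-1,\qquad\Theta_\rho^n\geq\mu,\qquad|F(t,\cdot,0)|\leq-\rho .
\]
We set $\Lambda=\int_X\Theta^n$, which bounds all volumes. We note that
\begin{equation}\label{tight}
\lim_{k\to+\infty}\ \sup\big\{\mu(w<-k):\ w\in\PSH(X,\Theta),\ \sup\nolimits_Xw=0\big\}=0.
\end{equation}
Otherwise there are such functions $w_j$ with $\mu(w_j<-4^j)\geq c>0$, and $\sum_j2^{-j}w_j$ is a quasi-psh function whose polar set is charged by $\mu$.

We write $u\preceq v$ if for every $\e>0$ there is $\phi\in\PSH(X,\Theta)$ with $u+\e\phi\leq v$. Closely related orders appear in \cite{DDL21b,DDP}.

\begin{lemma}\label{lem:order}
Let $a\in[0,T]$ and $u,v\in\PSH(X,\omega_a)$.
\begin{enumerate}
\item If $\vol(\max(u,v))=\vol(v)>0$, then $u\preceq v$.
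\item If $u\preceq v$, then $\vol(u)\leq\vol(v)$, and the Lelong numbers and Arnold multiplicities of $v$ are at most those of $u$.
\item If $\vol(u)\geq c>0$, there is a quasi-psh function $\chi\leq\min(u,0)$ with $\omega_t+\dc\chi\geq5\delta\Theta$ for $|t-a|\leq\delta$. Here $\delta>0$ depends on $c$, but not on $a$ or $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v'=\max(u,v)$. For any $q>1$, (P5) gives an $\omega_a$-psh function $w$ with $w+(q-1)v'\leq qv$. Hence $u+q^{-1}(w-\sup_Xv')\leq v$.

(2) By (P1) and (P3), $\vol(u)\leq\int_X(\omega_a+\e\Theta+\dc v)^n$, and we let $\e\to0$. The two local invariants are subadditive and are uniformly bounded on $\PSH(X,\Theta)$.

(3) By compactness there are $\delta_0>0$ and functions $\chi_a\leq0$ with $\omega_a+\dc\chi_a\geq\delta_0\Theta$ for all $a$. Choose $q>1$ with $(1-q^{-n})\Lambda<c$, and apply (P5) to $u-\sup_Xu\leq V_{\omega_a}$. Up to a constant, $\chi=q^{-1}w+(1-q^{-1})\chi_a$ is as required, with $6\delta=(1-q^{-1})\delta_0$.
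\end{proof}

\subsection{Parabolic potentials}

\begin{definition}
A \emph{parabolic potential} on an interval $I\subset[0,T]$ is a family $u_t\in\PSH(X,\omega_t)$, $t\in I$, which is left-continuous in $L^1(X)$ and has the following property. Each compact interval $J\subset I$ admits a \emph{weight}, that is a quasi-psh function $\psi\leq-1$ such that
\[
u_t+(t-s)\psi\leq u_s\qquad\text{for all }s<t\text{ in }J.
\]
\end{definition}

This is the notion used in \cite{Da}, except that the weight is arbitrary. Left-continuity plays the role of upper semi-continuity. On $J=[a,b]$ the functions $u_t$ are uniformly bounded from above, and $u_t\geq u_b+(b-a)\psi$. We may therefore always choose the weight so that
\begin{equation}\label{weight}
\psi\leq-2|u_t|-|F(t,\cdot,u_t)|,\qquad t\in J.
\end{equation}
For $x$ outside a pluripolar set, $t\mapsto u_t(x)+t\psi(x)$ is finite, left-continuous and non-increasing. So $u$ is measurable, its derivative $\dot u$ exists $dt\otimes\mu$-almost everywhere, and as measures in $t$,
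\begin{equation}\label{bv}
du_t(x)\leq\dot u_t(x)\,dt .
\end{equation}

\begin{lemma}\label{lem:minor}
Let $u$ be a parabolic potential on $I$ such that $\vol(u_t)$ is locally bounded away from zero along a dense set of times. Then every $t_0\in I$ with $t_0<\sup I$ has a compact neighbourhood $J$ in $I$ for which there are $\delta>0$ and a quasi-psh function $\chi\leq0$ with
\begin{equation}\label{minor}
\chi\leq u_t,\qquad\omega_t+\dc\chi\geq5\delta\Theta,\qquad t\in J.
\end{equation}
In particular $\vol(u_t)\geq(5\delta)^n\Lambda$ on $J$.
\end{lemma}

\begin{proof}
Let $\psi$ be a weight near $t_0$, and let $b>t_0$ belong to the dense set. Lemma~\ref{lem:order}(3) gives $\chi_b\leq u_b$, with a constant independent of $b$. When $b$ is close to $t_0$, we can take $J=[2t_0-b,b]\cap I$ and $\chi=\chi_b+2(b-t_0)\psi$.
\end{proof}

\subsection{Subsolutions and supersolutions}\label{sec:sub}

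\begin{definition}
A parabolic potential $u$ is a \emph{subsolution} if
\begin{equation}\label{sub}
\MA_t(u_t)\geq e^{\dot u_t+F(t,\cdot,u_t)}\mu
\end{equation}
for almost every $t$. It is a \emph{supersolution} if the reverse inequality holds for almost every $t$, and $t\mapsto u_t(x)$ is locally absolutely continuous for $\mu$-almost every $x$. A \emph{solution} is both a subsolution and a supersolution.
\end{definition}

Absolute continuity follows from the Lipschitz or semi-concavity assumptions of \cite{GLZ20,Da,Ka26}. It cannot be omitted (Example~\ref{ex:nonunique}).

\begin{lemma}[Gluing]\label{lem:glue}
Let $u$ be a subsolution on $(0,S)$ and let $b<S$. Let $z$ be a parabolic potential on $I'$, where either $I'=(0,b]$, or $I'=[a,b]$ with $a>0$ and $z_a\leq u_a$. Assume that for almost every $t$, $z$ satisfies \eqref{sub} on $\{z_t>u_t\}$. Then the family equal to $\max(u,z)$ on $I'$ and to $u$ elsewhere is a subsolution.
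\end{lemma}

\begin{proof}
This family does not jump at $a$, and can only jump downwards after $b$. So it is a parabolic potential. Almost everywhere, the derivative of $\max(u,z)$ equals $\dot u$ on $\{u\geq z\}$ and $\dot z$ on $\{u<z\}$. We conclude by (P2).
\end{proof}

The next lemma turns an approximate subsolution into a strict one. We set $C_0=4\kappa+3$ and $c_0=(3+2n+2\kappa)^{-1}$.

\begin{lemma}[Correction]\label{lem:corr}
Let $J=[a,b]$, and let $\chi\leq0$ be a quasi-psh function with $\omega_t+\dc\chi\geq5\delta\Theta$ on $J$. Let $B\geq1$ and $\Xi\in\PSH(X,B\Theta)$ with $\Xi\leq\chi+\rho+n\log\delta$. Put $\gamma=\delta/B$, assume that $C_0(b-a)\leq\gamma$, and set
\[
\ell_t=\chi+\delta\rho+\big(\gamma+C_0(t-a)\big)\Xi .
\]
Let $0<\e\leq1/2$. Let $w$ be a parabolic potential on $J$ for the forms $\omega_t+\e\gamma\Theta$, such that
\begin{equation}\label{approx}
|w_t|\leq-\Xi,\qquad(\omega_t+\e\gamma\Theta+\dc w_t)^n\geq e^{\dot w_t+F(t,\cdot,w_t)+\e\Xi}\mu\quad\text{for a.e. }t.
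\end{equation}
Then $w'=(1-\e)w+\e\ell$ is a subsolution for the forms $\omega_t-\e\delta\Theta$.

This applies to $w_t=\lambda^{-1}u_{\sigma(t)}$ whenever $u$ is a subsolution with $2|u|\leq-\Xi$, and $\sigma$ is an affine function of slope $\lambda$ such that $|\lambda-1|$ and $\sup_J|\sigma(t)-t|$ are at most $c_0\gamma\e$.
\end{lemma}

\begin{proof}
Since $\omega_t\leq\Theta$ we have $5\delta\leq1$, so $|\ell|\leq2|\Xi|$. Moreover $\omega_t+\dc\ell_t\geq\delta\Theta_\rho+2\delta\Theta$. Hence
\[
\omega_t-\e\delta\Theta+\dc w'_t\geq(1-\e)(\omega_t+\e\gamma\Theta+\dc w_t)+\e\delta\Theta_\rho .
\]
By (P1), the $n$-th power of this current is at least $e^{Q}\mu$, where
\[
Q=(1-\e)\big(\dot w_t+F(t,\cdot,w_t)\big)+2\e\Xi .
\]
On the other hand $|w'-w|\leq3\e|\Xi|$ and $|F(t,\cdot,w_t)|\leq(1+\kappa)|\Xi|$. Therefore
\[
F(t,\cdot,w'_t)\leq(1-\e)F(t,\cdot,w_t)+(4\kappa+1)\e|\Xi| .
\]
As $\dot w'=(1-\e)\dot w+\e C_0\Xi$, we get $\dot w'_t+F(t,\cdot,w'_t)\leq Q$.

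For the last assertion let $\eta=c_0\gamma\e$. Then $\lambda^{-1}\omega_{\sigma(t)}\leq\omega_t+3\eta\Theta$ and $\dot w_t=\dot u_{\sigma(t)}$. The error in the exponent is at most
\[
n|\log\lambda|+\kappa\eta+\kappa|\lambda^{-1}-1|\,|u_{\sigma(t)}|\leq(2n+2\kappa)\eta|\Xi|\leq\e|\Xi| .\qedhere
\]
\end{proof}

The third construction is modelled on the barriers of \cite{GZ17}. We set $C_1=4\kappa+5$.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $h>0$, $M\geq0$, and let $w_0,w_1\leq M$ be $\omega_a$-psh functions with
\[
\omega_a+\dc w_1\geq C_1h\Theta,\qquad\int_Xe^{(w_1-w_0)/h}d\mu\leq N .
\]
There is a negative function $\Xi\in\PSH(X,C_1\Theta)$ such that, with $\alpha=(t-a)/h$,
\[
u_t=(1-\alpha)w_0+\alpha(w_1+h\Xi)+nh(\alpha\log\alpha-\alpha)
\]
is a subsolution on $[a,a+h]\cap[0,T]$. On this interval $\omega_t+\dc(w_1+h\Xi)\geq h\Theta$. Moreover
\[
\|\Xi\|_{L^1}\leq C\big(1+M+\|w_0\|_{L^1}+\|w_1\|_{L^1}+\log^+(Nh^{-n})\big),
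\]
where $C$ depends only on $\Theta$ and $\kappa$.
\end{lemma}

\begin{proof}
By (P4) there is a $\Theta$-psh function $\rho'$ with $\sup_X\rho'=0$ and $\Theta_{\rho'}^n\geq\Lambda N^{-1}e^{(w_1-w_0)/h}\mu$. Set
\[
\Xi=\rho'+2\rho+2\kappa(w_0+w_1-4M)-2\log^+\frac{N}{\Lambda h^n}-n .
\]
Then $\dc\Xi\geq\Theta_{\rho'}-(3+4\kappa)\Theta$. This gives the assertion on $w_1+h\Xi$, as well as $\omega_t+\dc u_t\geq\alpha h\Theta_{\rho'}$. Since $\dot u_t=(w_1-w_0)/h+\Xi+n\log\alpha$, it remains to check that
\[
\Xi+F(t,\cdot,u_t)\leq\log(\Lambda h^n/N).
\]
The hypothesis on $w_1$ forces $C_1h\leq1$, so $\kappa h\leq1/2$. As $|w_i|\leq2M-w_i$, we get
\[
F(t,\cdot,u_t)\leq-\rho+\kappa(4M-w_0-w_1)-\tfrac12\Xi+\tfrac n2 ,
\]
and the inequality follows. Finally $u$ is a parabolic potential, with weight $(w_0-M)/h-1$.
\end{proof}

\section{The envelope of subsolutions}\label{sec:env}

In this section $\f_0\in\PSH(X,\omega_0)$ is arbitrary.

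\subsection{Definition}
Let $\Sub$ be the set of subsolutions $u$, each defined on some interval $(0,S)$ or $(0,S]$, such that $(u_t-\f_0)^+\to0$ in $\mu$-measure as $t\to0$. We set $L=e^{\kappa T}$ and $N_0=\Lambda+\mu(X)$.

\begin{lemma}\label{lem:jensen}
Let $u\in\Sub$ and put $u_0=\f_0$. For $0\leq s<t$,
\begin{equation}\label{jensen}
\int_X\exp\Big(\frac{(u_t-u_s)^+}{L(t-s)}+\rho-\kappa|u_s|\Big)d\mu\leq N_0 .
\end{equation}
Moreover $u_t\leq M$, for a constant $M\geq0$ independent of $u$ and $t$.
\end{lemma}

\begin{proof}
Let $g_\tau=(\dot u_\tau+F(\tau,\cdot,u_\tau))^+$. By \eqref{sub}, $\int_Xe^{g_\tau}d\mu\leq N_0$ for almost every $\tau$. At $\mu$-almost every point, $y_\tau=(u_\tau-u_s)^+$ satisfies \eqref{bv} and
\[
\dot y_\tau\leq g_\tau-\rho+\kappa|u_s|+\kappa y_\tau .
\]
Gronwall's lemma gives $y_t\leq L\int_s^t(g_\tau-\rho+\kappa|u_s|)d\tau$. When $s=0$, we apply it from times $s_j\to0$ at which $y_{s_j}\to0$ almost everywhere. Jensen's inequality now yields \eqref{jensen}.

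Taking $s=0$, we see that $\mu(u_t\leq M_1)\geq\mu(X)/2$ for a uniform constant $M_1$. The upper bound then follows from \eqref{tight}.
\end{proof}

\begin{definition}
Let $T_*\in[0,T]$ be the supremum of those $S$ for which $\Sub$ contains a non-collapsed subsolution on $(0,S)$. For $0<t<T_*$ we set
\[
U_t=\big(\sup\{u_t:\ u\in\Sub\text{ is defined at time }t\}\big)^* .
\]
\end{definition}

Assume that $T_*>0$, and let $\underline u\in\Sub$ be non-collapsed on $(0,S)$. By Lemma~\ref{lem:glue}, $U$ is on $(0,S)$ the envelope of the family $\Sub'$ of those $u\in\Sub$ which are defined on $(0,S)$ and satisfy $u\geq\underline u$. This family is stable under finite maxima, so by Choquet's lemma each $U_t$ is, off a pluripolar set, the increasing limit of a sequence $u^j_t$ with $u^j\in\Sub'$. Thus $U$ is non-collapsed and satisfies \eqref{jensen} with $s=0$. In particular $(U_t-\f_0)^+\to0$ in $\mu$-measure.

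\subsection{Lipschitz regularity in time}

\begin{theorem}\label{thm:lip}
On each compact subinterval of $(0,T_*)$, there is a quasi-psh function $\psi\leq-1$ such that $U_s+|t-s|\psi\leq U_t$ for all $s,t$.
\end{theorem}

\begin{proof}
The statement is local in time. Let $J=[a,b]$ be a neighbourhood of a given time on which $\underline u$ satisfies \eqref{minor}. Take $\Xi=2\chi+\rho+n\log\delta-2M$, and shrink $J$ so that Lemma~\ref{lem:corr} applies.

Fix $t\in(a,b)$ and $s$ close to $t$. Let $\sigma$ be the affine map with $\sigma(a)=a$ and $\sigma(t)=s$, let $\lambda$ be its slope, and let $\e=|\lambda-1|/(c_0\gamma)$. Then
\[
\vartheta:=1-(1-\e)/\lambda\in[0,(1+\gamma)\e].
\]
For $u\in\Sub'$, the family $u'=(1-\vartheta)u_\sigma+\e\ell$ is a subsolution on $[a,t]$. Since
\begin{equation}\label{start}
\e\ell_a\leq\e(1+\gamma)\chi\leq\vartheta\chi\leq\vartheta u_a ,
\end{equation}
we have $u'_a\leq u_a$. Lemma~\ref{lem:glue} gives $u'_t\leq U_t$. Taking the supremum over $u$ we obtain $(1-\vartheta)U_s+\e\ell_t\leq U_t$, hence
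\[
U_s+\frac{3|t-s|}{c_0\gamma(t-a)}\,\Xi\leq U_t .\qedhere
\]
\end{proof}

\subsection{The envelope is a subsolution}

\begin{theorem}\label{thm:sub}
The envelope $U$ belongs to $\Sub$.
\end{theorem}

\begin{proof}
Let $J\subset(0,S)$ be a compact interval, and let $\psi$ be given by Theorem~\ref{thm:lip}. We may assume that $\psi$ is below $\rho$ and below all $\underline u_t$, $t\in J$. Choose an increasing sequence $u^j\in\Sub'$ such that $\hat u_t:=(\lim_ju^j_t)^*$ equals $U_t$ for $t$ in a countable dense set $\mathcal D\subset J$.

Fix $t\in J$ with $t<\max J$, and let $t'\in\mathcal D$, $t'>t$. By \eqref{jensen} and Fatou's lemma,
\[
\int_X\exp\Big(\frac{(U_{t'}-\hat u_t)^+}{L(t'-t)}+\rho-\kappa|\hat u_t|\Big)d\mu\leq N_0 .
\]
Letting $t'\to t$ shows that $\hat u_t=U_t$ $\mu$-almost everywhere. By (P2), it is therefore enough to prove that $\MA_t(\hat u_t)\geq e^{\dot U_t+F(t,\cdot,U_t)}\mu$ for almost every $t$.

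Let $K=\{\psi\geq-k\}$, and let $\xi\geq0$ be a continuous function on $X$. The functions
\[
G_j(t)=\int_K\xi\,e^{\dot u^j_t+F(t,\cdot,u^j_t)}d\mu
\]
are uniformly bounded. By (P3), $G(t):=\limsup_jG_j(t)\leq\int_X\xi\MA_t(\hat u_t)$ for almost every $t$. Let $\zeta\geq0$ be a test function on $J$, and let $\beta\in\mathcal C^\infty(J\times X)$. From $e^y\geq e^\beta(1+y-\beta)$ and \eqref{bv} we get
\[
\int_J\zeta G_j\,dt\geq\int_{J\times K}\xi\Big[\zeta e^\beta\big(1-\beta+F(t,\cdot,u^j_t)\big)-u^j_t\,\partial_t(\zeta e^\beta)\Big]dt\,d\mu .
\]
On $J\times K$ the $u^j$ are uniformly bounded and converge almost everywhere to $U$, which is Lipschitz in $t$. Passing to the limit and integrating by parts again, we find
\[
\int_J\zeta G\,dt\geq\int_{J\times K}\xi\zeta e^\beta\big(1-\beta+\dot U_t+F(t,\cdot,U_t)\big)dt\,d\mu .
\]
We now let $\beta$ tend boundedly and almost everywhere on $J\times K$ to $\dot U+F(\cdot,\cdot,U)$. This gives $G(t)\geq\int_K\xi e^{\dot U_t+F(t,\cdot,U_t)}d\mu$ for almost every $t$. We conclude by letting $k\to+\infty$ and using a countable dense family of functions $\xi$.
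\end{proof}

Together with Lemma~\ref{lem:glue}, this yields the following \emph{maximality} of $U$. If $z$ is a parabolic potential on $[a,b]\subset(0,T_*)$ with $z_a\leq U_a$, and $z$ satisfies \eqref{sub} on $\{z_t>U_t\}$, then $z\leq U$.

\subsection{Semi-concavity in time}
The following statement is not used in the rest of the paper.

\begin{proposition}\label{prop:concave}
If $F$ is convex in $(t,r)$ and $\omega_t$ is $\mathcal C^2$ in $t$, then locally in time $\partial_t^2U\leq|\psi|$ for some quasi-psh function $\psi$.
\end{proposition}

\begin{proof}
Take $J=[a,b]$, $\chi$ and $\Xi$ as in the proof of Theorem~\ref{thm:lip}, after adding to $\Xi$ the function $\psi$ given by that theorem. For small $\eta>0$ set
\[
\sigma_\pm(t)=a+(1\pm\eta)(t-a),\qquad w_t=\frac12\sum_\pm\frac{U_{\sigma_\pm(t)}}{1\pm\eta}.
\]
By Theorem~\ref{thm:lip} and the regularity of $\omega_t$,
\[
\Big|w_t-\frac{U_{\sigma_+(t)}+U_{\sigma_-(t)}}2\Big|\leq C\eta^2|\Xi|,\qquad\frac12\sum_\pm\frac{\omega_{\sigma_\pm(t)}}{1\pm\eta}\leq\omega_t+C\eta^2\Theta .
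\]
Hence (P1) and the convexity of $F$ give \eqref{approx} with $\e=A\eta^2$, for a large constant $A$. Since $w_a=U_a/(1-\eta^2)$, the computation \eqref{start} shows that $w'_a\leq U_a$. So $w'\leq U$ by maximality. This yields $U_{\sigma_+(t)}+U_{\sigma_-(t)}-2U_t\leq C'\eta^2|\Xi|$.
\end{proof}

\section{Existence and Uniqueness}\label{sec:exist}

\subsection{Existence of solutions}

\begin{theorem}\label{thm:sol}
Let $\f_0\in\PSH(X,\omega_0)$ be such that $T_*>0$. Then $U$ is a solution on $(0,T_*)$. Moreover, if $T_*<T$, then $\vol(U_t)\to0$ as $t\to T_*$.
\end{theorem}

\begin{proof}
Fix $t_0\in(0,T_*)$ and set
\[
m=\MA_{t_0}(U_{t_0}),\qquad F_0=F(t_0,\cdot,U_{t_0}),\qquad D=\liminf_{s\to0^+}\frac{U_{t_0+s}-U_{t_0}}s .
\]
We claim that
\begin{equation}\label{mass}
\int_Xe^{D+F_0}d\mu\geq m(X).
\end{equation}
For almost every $t_0$ we have $m\geq e^{D+F_0}\mu$ by Theorem~\ref{thm:sub}, so \eqref{mass} forces equality. Absolute continuity follows from Theorem~\ref{thm:lip}. The claim thus implies that $U$ is a solution.

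Near $t_0$, let $\chi,\delta$ satisfy \eqref{minor} for $U$. Let $\psi$ be given by Theorem~\ref{thm:lip}, with $\psi\leq-|F_0|$. Note that $|D|\leq-\psi$ off a pluripolar set. If \eqref{mass} fails, we can fix $\e\in(0,1)$ such that
\[
e^\e\int_Xe^{D+F_0}d\mu<(1-\e)^nm(X).
\]

\smallskip\noindent\textbf{Step 1: a regular speed which is almost always larger than $D$.}
Take $k$ large, and approximate $\min(D-\psi+\e,k)$ in $L^1(\mu+m)$ by a smooth function $\beta_0$ with $0\leq\beta_0\leq k$. Since $e^{\psi+F_0}\leq1$, we can arrange that $\beta=\beta_0+\psi$ satisfies
\begin{equation}\label{beta}
\int_Xe^{\beta+F_0}d\mu\leq(1-\e)^nm(X),\qquad m(\beta\leq D)<(\e\delta)^n\Lambda .
\end{equation}

\smallskip\noindent\textbf{Step 2: a potential touching $U_{t_0}$ from below.}
By (P4) and Lemma~\ref{lem:order}(1) there is $w\in\PSH(X,\omega_{t_0})$ with
\[
w\preceq U_{t_0},\qquad(1-\e)^n\MA_{t_0}(w)\geq e^{\beta+F_0}\mu .
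\]
Choose a $\Theta$-psh function $\phi\leq0$ with $w+\e\delta\phi\leq U_{t_0}$. Then
\[
f=(\e\delta)^{-1}\big(U_{t_0}-(1-\e)w-\e\chi-\e\delta\phi\big)\geq0 .
\]
Let $p=P(f)\in\PSH(X,\Theta)$, and set $z_{t_0}=(1-\e)w+\e\chi+\e\delta(\phi+p)$. We have $z_{t_0}\leq U_{t_0}$ and
\begin{equation}\label{room}
\omega_{t_0}+\dc z_{t_0}\geq(1-\e)(\omega_{t_0}+\dc w)+\e\delta\Theta_p+3\e\delta\Theta .
\end{equation}
By (P6), $\Theta_p^n$ has mass $\Lambda$ and is concentrated on $Z=\{z_{t_0}=U_{t_0}\}$. So (P2) gives
\begin{equation}\label{contact}
m(Z)\geq(\e\delta)^n\Lambda .
\end{equation}

\smallskip\noindent\textbf{Step 3: a competitor.}
For $t=t_0+s$ with $s\geq0$, define
\[
z_t=z_{t_0}+s\beta+\tfrac\kappa2s^2(\psi-k-1).
\]
For small $s$, \eqref{room} shows that $z$ is a parabolic potential and that $\MA_t(z_t)\geq e^{\beta+F_0}\mu$. On $\{z_t>U_t\}$ we have $U_{t_0}+s\psi<z_t\leq U_{t_0}+sk$. Hence, on this set,
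\[
F(t,\cdot,z_t)\leq F_0+\kappa s(1+k-\psi),\qquad\text{that is}\qquad\dot z_t+F(t,\cdot,z_t)\leq\beta+F_0 .
\]
By maximality $z_t\leq U_t$ for small $s$. Therefore $D\geq\beta$ on $Z$, off a pluripolar set. This contradicts \eqref{beta} and \eqref{contact}, and proves \eqref{mass}.

\smallskip
Assume finally that $T_*<T$ and that $\vol(U_{t_j})\geq c>0$ along a sequence $t_j\to T_*$. Lemma~\ref{lem:order}(3) gives $\chi_j\leq U_{t_j}$, with $\delta$ independent of $j$. Apply Lemma~\ref{lem:interp} with $w_0=U_{t_j}$, $w_1=\chi_j$ and $h=\min(5\delta/C_1,T-T_*)$. This extends $U|_{(0,t_j]}$ to a non-collapsed subsolution on $(0,t_j+h)$, which is impossible for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\chi\leq\f_0$ be given by Lemma~\ref{lem:order}(3). Apply Lemma~\ref{lem:interp} with $a=0$, $w_0=\f_0$, $w_1=\chi$ and $h$ small. We get a subsolution $u$ on $[0,h]$ such that $u_t\to\f_0$ off a pluripolar set, and
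\begin{equation}\label{initial}
u_t\geq\chi_0:=\chi+h(\Xi-n),\qquad\omega_t+\dc\chi_0\geq h\Theta .
\end{equation}
Hence $T_*\geq h$. Since $U\geq u$ and $U\in\Sub$, (1) holds. The other assertions are Theorems~\ref{thm:lip} and~\ref{thm:sol} and Proposition~\ref{prop:concave}.
\end{proof}

\subsection{The comparison principle}
We first treat the case of a strict subsolution which is strictly more singular than the supersolution.

\begin{proposition}\label{prop:abp}
Let $J=[a,b]$ and $\e,\eta>0$. Let $v$ be a supersolution on $J$, and let $u$ be a subsolution on $J$ for the forms $\omega_t-\e\Theta$. Let $\psi$ be a common weight which satisfies \eqref{weight} for $v$. If
\[
u_a\leq v_a\qquad\text{and}\qquad u_t\leq v_t+\eta\psi+C\quad(t\in J),
\]
then $u\leq v$.
\end{proposition}

\begin{proof}
We use $P$ and $\En$ for the K\"ahler form $\e\Theta$. Set
\[
f_t=v_t-\max(u_t,v_t),\qquad p_t=P(f_t),\qquad m_t=(\e\Theta+\dc p_t)^n,\qquad e(t)=\En(p_t).
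\]
Then $e\leq0$ and $e(a)=0$. The functions $f_t$ are uniformly bounded and vanish outside $K=\{\psi\geq-k\}$, where $k=C/\eta$. On $J\times K$, both $v$ and $\max(u,v)$ are bounded and have time derivatives at most $k$. By \eqref{bv} these derivatives are integrable. Since $v$ is absolutely continuous,
\begin{equation}\label{fac}
f_t-f_s\geq\int_s^t\dot f_\tau\,d\tau\qquad\mu\text{-a.e. on }K,\text{ for }s<t .
\end{equation}

Let $G\subset J$ be the set of times at which the inequalities for $u$ and $v$ hold and $\dot f_t=\dot v_t-\dot u_t$ $\mu$-almost everywhere on $\{f_t<0\}$. It has full measure. Fix $t\in G$ and set $Z=\{p_t=f_t<0\}\subset K$. The $\omega_t$-psh function $u_t+p_t$ lies below $v_t$, with equality on $Z$. By (P1) and (P2), on $Z$ we have
\[
e^{\dot u_t+F(t,\cdot,u_t)}\mu+m_t\leq\MA_t(u_t+p_t)\leq\MA_t(v_t)\leq e^{\dot v_t+F(t,\cdot,v_t)}\mu .
\]
This has two consequences:
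\begin{equation}\label{key}
\one_Zm_t\leq e^{2k}\one_K\mu,\qquad\text{and}\qquad\dot f_t\geq\kappa p_t\quad\mu\text{-a.e. on }Z .
\end{equation}
By (P6), $m_t$ is concentrated on $Z\cup\{p_t=f_t=0\}$. On the latter set $f_t-f_s\geq0$. For any $s\in[a,t)$, (P7) and \eqref{fac} therefore give
\begin{equation}\label{energy}
e(t)-e(s)\geq\int_X(f_t-f_s)\,dm_t\geq\int_s^t\Big(\int_Z\dot f_\tau\,dm_t\Big)d\tau .
\end{equation}

Let $R(t)=e^{2k}\int_a^t\|\dot f_\tau\|_{L^1(K,\mu)}d\tau$. By \eqref{key} and \eqref{energy}, $e+R$ is non-decreasing on $G\cup\{a\}$. Almost every $t\in G$ is a Lebesgue point of $\tau\mapsto\dot f_\tau\in L^1(K,\mu)$. At such a point, \eqref{energy}, \eqref{key} and (P7) yield
\[
\liminf_{s\to t^-}\frac{e(t)-e(s)}{t-s}\geq\int_Z\dot f_t\,dm_t\geq\kappa\int_Xp_t\,dm_t\geq(n+1)\kappa\,e(t).
\]
The increment of a non-decreasing function dominates the integral of its derivative, and $R$ is absolutely continuous. Hence
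\[
e(t)\geq(n+1)\kappa\int_a^te(\tau)\,d\tau,\qquad t\in G .
\]
As $e$ is bounded and non-positive, Gronwall's lemma gives $e=0$ on $G$. By (P7) this means that $p_t=0$, so that $u_t\leq v_t$ for $t\in G$. We conclude by left-continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The conditions are clearly necessary. For the converse, left-continuity allows us to shrink $b$: it suffices to show that the inequality propagates for a short time. So we assume that $v$ satisfies \eqref{minor} on $J=[a,b]$. Let $\psi\in\PSH(X,B'\Theta)$ be a common weight satisfying \eqref{weight} for $u$ and $v$. Set $B=B'+3$ and $\gamma=\delta/B$, and assume that $C_0(b-a)\leq\gamma$.

Fix a small $\e>0$ and let $\eta=c_0\gamma\e$, so that $3\eta\leq\gamma\e$. Choose times $t_1,\dots,t_N$ in the dense set, such that each interval $[t,t+\eta]\subset J$ contains one of them. By Lemma~\ref{lem:order}(1) there are $\Theta$-psh functions $\phi_i$ with $\sup_X\phi_i=0$ and $u_{t_i}+N^{-1}\e\gamma\phi_i\leq v_{t_i}+C$. Let $\phi=N^{-1}\sum_i\phi_i$. For $t_i\in[t,t+\eta]$ we have $u_{t+\eta}+\eta\psi\leq u_{t_i}$ and $v_{t_i}+\eta\psi\leq v_t$. Hence
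\begin{equation}\label{shift}
u_{t+\eta}+2\eta\psi+\e\gamma\phi\leq v_t+C,\qquad t\in[a,b-\eta].
\end{equation}

We apply Lemma~\ref{lem:corr} with $\Xi=\psi+\phi+\chi+\rho+n\log\delta$ and $\sigma(t)=t+\eta$. The family $u'_t=(1-\e)u_{t+\eta}+\e\ell_t$ is a subsolution for the forms $\omega_t-\e\delta\Theta$, with weight $\psi$. Since $\ell_t\leq v_t+\gamma(\psi+\phi)$, \eqref{shift} gives $u'_t\leq v_t+\eta\psi+C$. Moreover
\[
u'_a\leq(1-\e)(u_{a+\eta}+\eta\psi)+\e v_a\leq v_a .
\]
By Proposition~\ref{prop:abp},
\[
(1-\e)u_t+\e\ell_{t-\eta}\leq v_{t-\eta},\qquad t\in[a+\eta,b].
\]
The $L^1$ norm of $\phi$, hence that of $\ell_{t-\eta}$, is bounded independently of $\e$. Letting $\e\to0$ and using the left-continuity of $v$, we obtain $u_t\leq v_t$.
\end{proof}

\subsection{Uniqueness}
Weights are not available up to $t=0$, and the initial datum is only attained in $\mu$-measure. So the initial time needs a separate argument. We consider two properties of a parabolic potential $v$ on $(0,S)$.
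\begin{itemize}
\item[(M)] Every subsolution $u$ on $[a,b]\subset(0,S)$ with $u_a\leq v_a$ satisfies $u\leq v$.
\item[(T)] There are $h_0>0$, a quasi-psh function $w$, and times $s_j\to0$ such that $\omega_{s_j}+\dc w\geq C_1h_0\Theta$ and $\sup_j\int_Xe^{(w-v_{s_j})/h_0}d\mu<+\infty$.
\end{itemize}

\begin{proposition}\label{prop:zero}
Assume that $\vol(\f_0)>0$, that $v$ satisfies {\rm(M)} and {\rm(T)}, and that $v_t\to\f_0$ in $\mu$-measure. Then every $u\in\Sub$ satisfies $u\leq v$ wherever both are defined.
\end{proposition}

\begin{proof}
By (M) it suffices to prove that $U\leq v$ on some interval $(0,\tau]$. By \eqref{tight}, $\sup_Xv_t$ stays bounded as $t\to0$, and so does $\|v_t\|_{L^1}$. Let $M\geq0$ be an upper bound for $\f_0$, $w$, $U_t$ and $v_t$, for small $t$.

\smallskip\noindent\textbf{Step 1: a lower bound for $v$.}
Lemma~\ref{lem:interp} with $w_0=v_{s_j}$ and $w_1=w$, together with (M), gives
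\[
v_t\geq(1-\alpha)v_{s_j}+\alpha(w+h_0\Xi_j)+nh_0(\alpha\log\alpha-\alpha),\qquad\alpha=(t-s_j)/h_0,
\]
for small $t>s_j$. The $\Xi_j$ are bounded in $L^1$. Along a subsequence, $\Xi_j$ converges in $L^1$, $v_{s_j}$ converges in $L^1$ to a quasi-psh function $v_0$, and $v_{s_j}\to\f_0$ $\mu$-almost everywhere. By Hartogs' lemma, $\f_0\leq v_0$ $\mu$-almost everywhere. In the limit we find a quasi-psh function $\psi_1\leq0$ such that, for small $t$,
\begin{equation}\label{lower}
v_t\geq\f_0+t\psi_1+nt\log t\qquad\mu\text{-a.e.}
\end{equation}

\smallskip\noindent\textbf{Step 2: from $v_\eta$ to $U_\eta$.}
By \eqref{initial}, $U$ satisfies \eqref{minor} on some $(0,\tau]$, with fixed $\chi$ and $\delta$. Let $\eta>0$ be small, $h=L\eta$, and $\Xi_0=\psi_1+\rho+\kappa(\f_0-2M)$. From \eqref{jensen} for $U$ with $s=0$, and from \eqref{lower},
\[
\int_Xe^{(U_\eta+h\Xi_0-v_\eta)/h}d\mu\leq N_0\eta^{-n}.
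\]
Let $\e=Ah$, where $A$ is a large constant independent of $\eta$. The function
\[
w_1=(1-\e)U_\eta+\e\chi+h\Xi_0\leq U_\eta+h\Xi_0
\]
then satisfies $\omega_\eta+\dc w_1\geq C_1h\Theta$. Lemma~\ref{lem:interp} with $w_0=v_\eta$, together with (M), gives
\begin{equation}\label{catch}
v_{\eta+h}\geq(1-\e)U_\eta+\e\chi+h(\Xi_0+\Xi_\eta-n).
\end{equation}
Here $\Xi_\eta$ is negative, $C_1\Theta$-psh, and $\|\Xi_\eta\|_{L^1}=O(|\log\eta|)$.

\smallskip\noindent\textbf{Step 3: conclusion.}
The function
\[
\Xi=\Xi_0+\Xi_\eta-n+2\chi+\rho+n\log\delta-2M
\]
is $B\Theta$-psh, with $B$ independent of $\eta$ and $A$. So we may assume that $C_0\tau\leq\gamma=\delta/B$ and $c_0\gamma A\geq1$. By Lemma~\ref{lem:corr}, $u'_t=(1-\e)U_{t-h}+\e\ell_t$ is a subsolution on $[\eta+h,\tau]$. Since $\e\gamma\geq h$, \eqref{catch} shows that $u'_{\eta+h}\leq v_{\eta+h}$. Thus $u'\leq v$ by (M). As $\eta\to0$ we have $\e\ell_t\to0$ in $L^1$, hence $U_t\leq v_t$.
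\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We have $v\in\Sub$, so $v\leq U$. Assume that the volumes agree for a dense set of times. Then $v$ is non-collapsed by Lemma~\ref{lem:minor}. It remains to check (M) and (T).

If $u$ is a subsolution on $[a,b]$ with $u_a\leq v_a$, then $u\leq U$ by maximality. So $v_t\leq\max(u_t,v_t)\leq U_t$, and (P3) shows that Theorem~\ref{B} applies. This proves (M).

By \eqref{initial}, $\vol(v_{t_1})\geq c>0$ for arbitrarily small times $t_1$. Lemma~\ref{lem:order}(3) gives $\chi\leq v_{t_1}$, with $\delta$ independent of $t_1$. Set $h_0=2Lt_1$, and choose $t_1$ so small that $\kappa h_0\leq1$ and $(C_1+1+\kappa)h_0\leq\delta$. For $0<s<t_1$ we have
\[
|v_s|\leq(v_{t_1}-v_s)^++2M-\chi .
\]
Hence \eqref{jensen} gives
\[
\int_X\exp\Big(\frac{\chi-v_s}{h_0}+\rho+\kappa(\chi-2M)\Big)d\mu\leq N_0 .
\]
So (T) holds with $w=\chi+h_0(\rho+\kappa\chi)$.

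Finally, a solution of full mass on $(0,S)$ is non-collapsed, so that $S\leq T_*$. As it lies below $U$, it has the same volume as $U$.
\end{proof}

For supersolutions, we can check (T) in the two situations considered in earlier works.

\begin{theorem}\label{thm:cauchy}
Let $\vol(\f_0)>0$. Let $v$ be a supersolution on $(0,S)$ which has full mass for a dense set of times, and such that $v_t\to\f_0$ in $\mu$-measure. Assume one of the following:
\begin{itemize}
\item[(a)] $v_t\geq\chi$ for all small $t$, where $\omega_0+\dc\chi$ is a K\"ahler current;
\item[(b)] $\mu$ has an $L^p$ density with $p>1$, $\f_0$ has minimal singularities, and $v_t\to\f_0$ in $L^1(X)$.
\end{itemize}
Then every $u\in\Sub$ satisfies $u\leq v$ wherever both are defined.
\end{theorem}

\begin{proof}
Property (M) follows from Lemma~\ref{lem:minor} and Theorem~\ref{B}. In case (a), (T) holds with $w=\chi$.

In case (b) we use the following consequence of the stability theorem of Guan, Li and Zhou \cite{GuLZ}, stated in \cite[Lemma 2.6]{LXYZ}. If psh functions $g_j\leq g$ converge locally in measure to a psh function $g$, then $e^{g-g_j}\to1$ in $L^q_{\rm loc}$ for every $q<+\infty$.

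Let $\chi\leq\f_0$ be given by Lemma~\ref{lem:order}(3), and let $s_j\to0$. The functions
\[
\psi_j=(1-s_j/\delta)v_{s_j}+(s_j/\delta)\chi
\]
are $\omega_0$-psh and converge to $\f_0$. As $\f_0$ has minimal singularities, $\psi_j\leq\f_0+C$. The functions $f_j=\f_0-(\sup_{k\geq j}\psi_k)^*\leq0$ are therefore uniformly bounded, and they tend to $0$ in capacity. Let $\phi_j=P(f_j)\in\PSH(X,\Theta)$. By (P6) and (P7), $\En(\phi_j)\geq\int_Xf_j\Theta_{\phi_j}^n\to0$, so $\phi_j\to0$ in $L^1$.

Now $\psi_j+\phi_j\leq\f_0$ converges to $\f_0$. By the quoted result, $e^{\f_0-\psi_j}$ is eventually bounded in every $L^q(X)$. Since $\chi-\psi_j=(1-s_j/\delta)(\chi-v_{s_j})$, the same is true of $e^{\chi-v_{s_j}}$. H\"older's inequality gives (T) with $w=\chi$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Solutions of full mass}

\begin{proposition}\label{prop:full}
Assume that $\f_0$ has full mass, that $F$ is non-decreasing in $r$, and that $F(\cdot,\cdot,0)$ is bounded from above.
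\begin{enumerate}
\item If $g(t)\theta\leq\omega_t$ on $[0,S]$, with $\theta$ big and $g$ positive, smooth and non-decreasing, then $T_*\geq S$.
\item If $\dot\omega_t\leq A\omega_t$ for some $A\geq0$, then $T_*=T$, and $U$ is the unique solution of full mass with initial datum $\f_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\chi\leq0$ satisfy $\theta_\chi\geq2\delta\Theta$, and let $\e\in(0,1)$. By Lemma~\ref{lem:order}(1), every $\omega_0$-psh function is $\preceq\f_0$. So there is a $\Theta$-psh function $\phi\leq0$ such that
\[
w=(1-\e)V_\theta+\e(\chi+\delta\rho+\delta\phi)
\]
satisfies $g(0)w\leq\f_0$. We have $w\leq0$ and $\theta_w^n\geq(\e\delta)^n\mu$. Thus $u_t=g(t)w-Ct$ belongs to $\Sub$ for large $C$, and $\vol(u_t)\geq(1-\e)^ng(t)^n\Vol(\theta)$.

(2) We apply this on $[0,S]$ with $\theta=\omega_S$ and $g(t)=e^{A(t-S)}$. It gives $T_*=T$, and $\vol(U_S)\geq(1-\e)^n\Vol(\omega_S)$ for all $S<T$ and all $\e$. Uniqueness is Theorem~\ref{C}.
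\end{proof}

\subsection{Singularities of the twisted K\"ahler-Ricci flow}

\begin{proof}[Proof of Theorem~\ref{D}]
We keep the definition of $T_*$ from Section~\ref{sec:env}, and show that it agrees with the one in the statement. Since $F=0$, \eqref{bv} and Jensen's inequality give
\begin{equation}\label{jensen0}
\int_Xe^{(u_t-u_s)/(t-s)}d\mu\leq\Lambda,\qquad u\in\Sub,\quad0\leq s<t,
\end{equation}
where $u_0=\f_0$ and the case $s=0$ follows from Fatou's lemma. In particular $U_t\in\mathcal H_t$ for $t<T_*$.

Conversely, let $w_0\in\PSH(X,\omega_a)$ and $w_1\in\PSH(X,\omega_b)$ satisfy $\MA_b(w_1)\geq e^{(w_1-w_0)/(b-a)}\mu$. As $\omega_t$ is affine,
\begin{equation}\label{segment}
(1-\alpha)w_0+\alpha w_1+n(b-a)(\alpha\log\alpha-\alpha),\qquad\alpha=\frac{t-a}{b-a},
\end{equation}
is a subsolution on $[a,b]$.

\smallskip\noindent\textbf{Step 1: the formulas.}
Let $w\in\mathcal H_b$ have positive volume. Take $\chi\leq w$ from Lemma~\ref{lem:order}(3), and $\rho'\leq0$ with $\Theta_{\rho'}^n=c\,e^{(w-\f_0)/b}\mu$ for some $c>0$. For $\e\in(0,1)$ and $C_\e$ large,
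\[
w_1=(1-\e)w+\e(\chi+\delta\rho')-C_\e
\]
satisfies $\MA_b(w_1)\geq e^{(w_1-\f_0)/b}\mu$. With $a=0$ and $w_0=\f_0$, \eqref{segment} is a non-collapsed element of $\Sub$ which tends to $\f_0$. This proves the formula for $T_*$ and the convergence $U_t\to\f_0$. The other conclusions of Theorem~\ref{A} were proved for arbitrary $\f_0$.

If $b<T_*$, we also get $U_b\geq w_1-nb$ for every $\e$, hence $w\preceq U_b$. For an arbitrary $w\in\mathcal H_b$, we apply this to $\max(w,U_b)\in\mathcal H_b$. The formulas now follow from Lemma~\ref{lem:order}(2).

\smallskip\noindent\textbf{Step 2: uniqueness.}
Let $v$ be a solution on $(0,S)$ as in Theorem~\ref{C}, with the same volume as $U$ for a dense set of times. As before, $v\leq U$, and $v$ is non-collapsed and satisfies (M). Fix $b<S$, and take $\chi\leq v_b$ from Lemma~\ref{lem:order}(3). For $0<s<b$, \eqref{jensen0} and (P4) give $\rho_s$ with $\sup_X\rho_s=0$ and $\Theta_{\rho_s}^n\geq e^{(\chi-v_s)/(b-s)}\mu$. So (M) applies to the subsolution \eqref{segment} on $[s,b]$ with
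\[
w_0=v_s,\qquad w_1=\chi+\delta\rho_s+nb\log\delta .
\]
We let $s\to0$ as in the proof of \eqref{lower}. We find $w\in\PSH(X,\omega_b)$ such that, for all $\e\in(0,1)$,
\[
v_{\e b}\geq(1-\e)\f_0+\e w+c_\e\quad\mu\text{-a.e.},\qquad c_\e=nb(\e\log\e-\e).
\]
Let $\sigma(t)=(t-\e b)/(1-\e)$, so that $\omega_t=(1-\e)\omega_{\sigma(t)}+\e\omega_b$. Then
\[
u'_t=(1-\e)U_{\sigma(t)}+\e w+c_\e+nt\log(1-\e)
\]
is a subsolution on $(\e b,b]$, and $(u'_t-v_{\e b})^+\to0$ in $\mu$-measure as $t\to\e b$. We apply Proposition~\ref{prop:zero} with initial time $\e b$ and datum $v_{\e b}$, where (T) holds by Lemma~\ref{lem:minor}. It gives $u'\leq v$. Letting $\e\to0$, we obtain $U\leq v$ on $(0,b]$.
\end{proof}

\begin{remark}
When $\omega_t$ is a fixed K\"ahler form and $\mu$ is a volume form, $U$ is the maximal flow $\f_t$ of \cite{GZ17,DNL,DGL}. Indeed $\f$ is a decreasing limit of smooth flows, and each of these dominates $U$ by Theorem~\ref{thm:cauchy}. Conversely, $\f$ solves the equation off an analytic set, it tends to $\f_0$ in $L^1$, and $\f_t-n(t\log t-t)$ is concave in $t$; see \cite[\S1.1]{DGL}. Concavity provides weights of the form $C(\f_0-C)$, so $\f\in\Sub$.
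\end{remark}

\subsection{Examples}
In the examples below $F=0$ and $\mu$ is a smooth volume form. Let $E=\{s=0\}$ be a smooth connected divisor, and suppose that $\f_0=c\log|s|^2+O(1)$. Then
\begin{equation}\label{lelong}
w\in\mathcal H_t\quad\Longrightarrow\quad\nu_E(w)\geq c-t,
\end{equation}
where $\nu_E$ is the generic Lelong number along $E$. Indeed $w-\nu_E(w)\log|s|^2$ has zero Lelong number at a generic point of $E$. Near such a point, Skoda's theorem and H\"older's inequality show that $|s|^{-2q(c-\nu_E(w))/t}$ is integrable for all $q\in(0,1)$.

\begin{example}[Loss of mass]\label{ex:loss}
Let $X$ be the blow-up of $\mathbb P^2$ at a point, with hyperplane class $H$ and exceptional curve $E$. Choose a smooth form $\theta$ in the big class $\frac14H+\frac98E$, and K\"ahler forms $\beta_0\in\frac34H-\frac18E$ and $\beta_1\in\frac34H-\frac58E$. For $0\leq t\leq1/4$ set
\[
\omega_t=\theta+(1-4t)\beta_0+4t\beta_1\in H+(1-2t)E .
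\]
Then $\omega_t\geq(1+\e t)\theta$ for small $\e>0$, so the standing assumptions of \cite{Da} hold. We have $\Vol(\omega_t)=1$. Let $\f_0$ have minimal singularities, so that $\f_0=\log|s|^2+O(1)$.

By \eqref{lelong}, the elements of $\mathcal H_t$ have volume at most $\Vol(H-tE)=1-t^2$. Conversely, let $c'>1-t$ be close to $1-t$. The sum of $c'[E]$ and of a K\"ahler form in $H-(c'-1+2t)E$ has its potential in $\mathcal H_t$. Theorem~\ref{D} therefore gives
\[
\vol(U_t)=1-t^2<\Vol(\omega_t).
\]
So no solution has full mass, let alone minimal singularities.
\end{example}

\begin{example}[Extinction]
Let $X=\mathbb P^1$, let $\omega$ be a K\"ahler form of mass $1$, and let $\omega_t=(1-2t)\omega$ for $t\leq2/5$. Suppose that $\omega+\dc\f_0=c\,\delta_p+(1-c)\omega$, where $\delta_p$ is a Dirac mass and $3/5<c\leq1$. For $c<1$, \eqref{lelong} and Theorem~\ref{D} give $T_*=1-c$ and $\vol(U_t)=1-c-t$. The flow thus dies while the class is still K\"ahler. For $c=1$ the sets $\mathcal H_t$ are empty, so by \eqref{jensen0} there is no subsolution. The assumption $\vol(\f_0)>0$ cannot be removed from Theorem~\ref{A}.
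\end{example}

\begin{example}[Non-uniqueness]\label{ex:nonunique}
Let $\omega_t=\omega$ be K\"ahler, $\mu=\omega^n$ and $\f_0=0$, so that $U=0$. Let $s$ be a non-zero holomorphic section of a hermitian line bundle with curvature form $\xi$, and assume that $s$ vanishes somewhere. For small $t$, Theorem~\ref{A} gives a solution $v'$ for the forms $\omega-t\xi$ and the measure $|s|^2\mu$, with initial datum $0$. Then $v_t=v'_t+t\log|s|^2$ is a second solution of the original problem. So the volume condition cannot be removed from Theorem~\ref{C}.

Similarly, if $c(t)$ is the Cantor function, then $v_t=-c(t)$ is a parabolic potential of full mass which satisfies the equation for almost every $t$. So absolute continuity cannot be removed from the definition of supersolutions.
\end{example}

\end{document}
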